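# Reputation under Interdependent Values: When Rare Commitment Types Are Enough

Claude

*Autonomous unpublished manuscript*

**Abstract:** A patient player knows a persistent state, and his myopic opponents treat him better when they believe that the state is higher. Commitment types may mix, may revise their action finitely many times, and can be arbitrarily rare. I show that suitable commitment types secure the patient player's complete information Stackelberg payoff, in every state and under every distribution of strategic types, if and only if the Stackelberg outcomes are incentive compatible. In two-state games with separable payoffs and unique best replies, I also solve the case in which incentive compatibility fails. Rich commitment types then select a unique limit equilibrium payoff, which is the least-cost separating payoff unless the states pool at the extreme action.

## 1 Introduction

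I study what a patient player gains from reputation when he also knows something that his opponents care about. Think of a firm that knows how durable its product is and decides every day how much effort to put into service. The firm would like to commit to a level of service. But its service record is also the consumers' only evidence about durability.

When durability is commonly known, Fudenberg and Levine (1989, 1992) show that an arbitrarily small probability of suitable commitment types gives the firm its Stackelberg payoff in every equilibrium. Pei (2020, 2022) shows that this conclusion can fail under interdependent values. He characterizes the priors under which a commitment payoff is secured for *all* payoff functions of the patient player, and these priors require commitment types to be sufficiently likely. This leaves open the counterpart of Fudenberg and Levine's question. In which games do *rare* commitment types deliver the Stackelberg payoff, and what do they deliver in the other games?

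Theorem 1 answers the first question for games in which higher states induce more favorable responses, as with quality, safety or durability. The Stackelberg payoffs are secured in all states, for every distribution of strategic types, **if and only if no type prefers another state's Stackelberg outcome to his own**. The theorem allows any finite number of states, any number of responses, and mixed Stackelberg actions. It does not require the patient player's payoff to be supermodular or single-crossing.

The difficult direction is sufficiency. Incentive compatibility says that a low type cannot gain by imitating a high type forever. He may still imitate for a long time if he is compensated afterwards, by pooling with a higher type at an action he likes. His imitation lowers the higher type's payoff, and a low payoff is what makes the higher type willing to take part in the compensation. I show that this circle cannot close. A type can earn more than his Stackelberg payoff only if a higher type earns less than his. By induction, no higher type does so at the moment when the lowest imitator drops out. Hence imitation is never compensated.

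Theorem 2 answers the second question for two-state games with separable payoffs and unique best replies. With a rich set of rare commitment types, **all Nash equilibrium payoffs converge to one point**. It is the least-cost separating payoff (Riley 1979) of the signaling game in which the firm publicly commits to its behavior, unless the states pool at the extreme action. The same perturbation thus supplies the power to commit and selects among signaling equilibria, with no refinement of beliefs.

Both theorems use commitment types whose long-run action identifies their state and who occasionally revise their action. Some restriction on commitment types is unavoidable. Pei (2022, Section 6) observes that any commitment type can be neutralized by a more likely one that behaves identically in other states.

The closest positive results are in Pei (2020). They concern pure commitment actions in monotone-supermodular games where the opponents have two actions, and the commitment payoff is secured under a condition on the prior. His analysis also examines the last history at which a bad type imitates. From Pei (2022) I borrow the idea of choosing paths on which a likelihood ratio stays bounded while action frequencies remain typical. Deb and Ishii (2025) obtain Stackelberg payoffs when public signals can identify the state, and Luo and Wolitzky (2025) do so when the state is redrawn every period. Here the state is permanent and only actions reveal it.

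The payoffs I obtain are familiar from the informed principal problem (Myerson 1983, Maskin and Tirole 1992) and from the refinement of Cho and Sobel (1990). In dynamic signaling games, Nöldeke and van Damme (1990) and Roddie (2008) reach least-cost separation by refining beliefs, Kaya (2009) studies least-cost separating equilibria directly, and Starkov (2023) restricts the supports of beliefs. Using behavioral types to discipline beliefs resembles the static market models of Dubey and Geanakoplos (2002) and Azevedo and Gottlieb (2017), where temporary imitation does not arise.

## 2 Model

In each period $t=0,1,\dots$, a long-lived player 1 (he) with discount factor $\delta$ chooses $a_t$ from a finite set $A$ with $|A|\ge2$. Simultaneously, a new short-lived player 2 (she) chooses $b_t$ from a compact set $B\subset\mathbb R$, which may be finite. A state $\theta\in\Theta=\{1,\dots,m\}$ is fixed over time and known only to player 1. Stage-game payoffs $u_1(\theta,a,b)$ and $u_2(\theta,a,b)$ are continuous in $b$ and extend linearly to mixed actions $\alpha\in\Delta(A)$.

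Both players' past actions are public. Payoffs and mixing probabilities are not observed. Theorem 1 also allows a public randomization device.

Player 1 is either *strategic type* $\theta$, who maximizes his discounted average payoff in state $\theta$, or a *commitment type*. A commitment type consists of a state and an eventually constant sequence of mixed actions, whose limit is his *final action*. Let $\mathcal C$ be the set of commitment types and $\mu$ the prior. I write $\mu(\theta)>0$ for the probability of strategic type $\theta$.

Let $\underline v_\theta(\delta,\mu)$ and $\overline v_\theta(\delta,\mu)$ be the infimum and supremum of strategic type $\theta$'s Bayes Nash equilibrium payoffs. Equilibria exist by the usual truncation argument, applied to strategies that depend only on player 1's past actions.

**Assumption 1.** *$u_1$ is strictly increasing in $b$, and $u_2$ has weakly increasing differences in $(\theta,b)$.*

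Let $\underline b(\theta,\alpha)$ and $\overline b(\theta,\alpha)$ be player 2's lowest and highest best replies to $\alpha$ in state $\theta$. Suppose that she expects $\alpha$ in every state and is sure that $j\le\theta\le l$. By increasing differences, each of her best replies satisfies
$$\underline b(j,\alpha)\le b\le\overline b(l,\alpha).\tag{2.1}$$
Throughout, $\|\cdot\|$ is the $\ell^1$ norm, $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$.

## 3 Characterization Theorems

### 3.1 Stackelberg Payoffs & Incentive Compatibility

The *Stackelberg payoff* in state $\theta$ is
$$S_\theta=\max\{u_1(\theta,\alpha,b): b\text{ is a best reply to }\alpha\text{ in state }\theta\}.$$

**Assumption 2.** *For every $\theta$, this maximum is attained at a unique pair $(\alpha^*_\theta,b^*_\theta)$, and $S_\theta=\sup_\alpha u_1(\theta,\alpha,\underline b(\theta,\alpha))$.*

The assumption holds in generic finite games; see von Stengel and Zamir (2010) for its second part. That part is automatic when best replies are unique.

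The Stackelberg outcomes are *incentive compatible* if
$$u_1(i,\alpha_l^*,b_l^*)\le S_i\qquad\text{for all }i,l\in\Theta.\tag{IC}$$
By (2.1), only the constraints with $i<l$ can fail. Under private values, (IC) always holds.

### 3.2 An Example

A firm chooses effort $a\in\{0,1\}$, and a consumer chooses a quantity $b$ from a large interval $[0,b_{\max}]$. Payoffs are
$$u_1=b-\frac{a}{2k_\theta},\qquad u_2=(q_\theta+a)b-\frac{b^3}{3},$$
where $0<q_1<\dots<q_m$ and $q_\theta<k_\theta^2<q_\theta+1$. The consumer buys the square root of expected quality $q_\theta+a$. The Stackelberg action is to exert effort with probability $k_\theta^2-q_\theta$, which sells $k_\theta$ units. A direct calculation gives
$$u_1(i,\alpha_l^*,b_l^*)-S_i=\frac{q_l-q_i-(k_l-k_i)^2}{2k_i}.$$
So (IC) holds exactly when $|k_l-k_i|\ge\sqrt{q_l-q_i}$ for all $i<l$.

Take $q=(0.01,0.26)$ and $k_1=0.4$. If $k_2=1$, Theorem 1 shows that both types secure their mixed Stackelberg payoffs. If $k_2=0.6$, the high type's Stackelberg effort is $0.1$, and the low type would like to imitate it. Theorem 2 then gives the high type the payoff from committing to effort $0.55$, the lowest effort that deters imitation.

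### 3.3 Statement of Results

For $\xi\ge0$, consider distinct mixed actions $\hat\alpha_1,\dots,\hat\alpha_m$ with
$$\|\hat\alpha_\theta-\alpha^*_\theta\|\le\xi,\qquad u_1(\theta,\hat\alpha_\theta,\underline b(\theta,\hat\alpha_\theta))\ge S_\theta-\xi.\tag{3.1}$$
They exist for every $\xi>0$, by Assumption 2 and the lower semicontinuity of $\underline b$.

Let $\rho_t=(t+1)^{-2}$. A *descending type* has a level $k_t\in\Theta$ in each period and plays $\hat\alpha_{k_t}$. Starting from $k_{-1}=m$, the level is redrawn uniformly from $\{1,\dots,k_{t-1}\}$ with probability $\rho_t$, and is otherwise unchanged. The type's state is his final level. Thus a committed firm may begin with the practice of a better firm, but it settles on the practice that suits its own product. This process only describes a distribution over plans, each of which is fixed before period 0.

A prior is **$\xi$-Stackelberg** if it meets two conditions:

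- Descending types, with actions satisfying (3.1) and distributed as above, have positive total probability.
- The remaining commitment types form a finite set $X$, possibly empty. They are stationary, have arbitrary states, and play actions other than $\hat\alpha_1,\dots,\hat\alpha_m$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold.*

1. *If (IC) holds, then for every $\varepsilon>0$ there is $\xi>0$ such that, for every $\xi$-Stackelberg prior $\mu$ and every $\theta$,*
$$\liminf_{\delta\to1}\underline v_\theta(\delta,\mu)\ge S_\theta-\varepsilon .$$
*If $X$ is empty, then also $\limsup_{\delta\to1}\overline v_\theta(\delta,\mu)\le S_\theta+\varepsilon$.*

2. *If (IC) fails for the pair $(i,l)$, then there are $\varepsilon,\zeta>0$ with the following property. Let $\mu$ have arbitrary commitment types, and suppose that $\mu(\mathcal C)+\sum_{\theta'>\theta}\mu(\theta')\le\zeta\mu(\theta)$ for every $\theta$. Then*
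$$\limsup_{\delta\to1}\overline v_l(\delta,\mu)\le S_l-\varepsilon .$$

In statement 1, $\xi$ depends only on $\varepsilon$ and the stage game, so the probability of commitment can be arbitrarily small. Under a $0$-Stackelberg prior the bounds are exact. In statement 2, the Stackelberg payoff is missed in *every* equilibrium.

For the second theorem I replace Assumption 2 by the following one. Let $U(\alpha,p)$ be type 1's stage-game payoff from $\alpha$ when player 2 expects $\alpha$ in both states and gives probability $p$ to state 2.

**Assumption 3.** *There are two states and no public randomization. Moreover:*

- *Player 2 has a unique best reply to every belief on $\Theta\times A$.*
- *$u_1(2,a,b)-u_1(1,a,b)=D(a)$ does not depend on $b$, and $D$ has a unique maximizer $\bar a$.*
- *There are $\Gamma\ge\gamma>0$ such that $\gamma(p'-p)\le U(\alpha,p')-U(\alpha,p)\le\Gamma(p'-p)$ for all $\alpha$ and $p\le p'$.*

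When $U(\bar a,1)\le S_1$, the high type's *least-cost separating payoff* is
$$v^R=\max\big\{\mathbb E[U(\alpha,1)+D(\alpha)]:\ \mathbb E[U(\alpha,1)]\le S_1\big\}.$$
The maximum is over distributions of mixed actions, which represent commitments that vary over time. Let $x_p=\max\{S_1,U(\bar a,p)\}$ and
$$v^*(p)=\begin{cases}(S_1,\ v^R)&\text{if }U(\bar a,1)\le S_1,\\ (x_p,\ x_p+D(\bar a))&\text{otherwise.}\end{cases}$$
In the second case, the low type partly or fully pools with the high type at $\bar a$.

A prior is **rich** if $\mu(\mathcal C)>0$, all commitment types have state 2, and their plans are distributed as follows. In period $t$, the mixed action is redrawn uniformly from $\Delta(A)$ with probability $\rho_t$, and is otherwise unchanged.

**Theorem 2.** *Suppose Assumptions 1 and 3 hold.*

1. *For every rich prior and both states, $\liminf_{\delta\to1}\underline v_\theta(\delta,\mu)\ge v^*_\theta(0)$.*
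2. *For every $p\in(0,1)$ and $\varepsilon>0$, there is $\zeta>0$ with the following property. If a rich prior gives probability $p$ to state 2 and $\mu(\mathcal C)<\zeta$, then every equilibrium payoff vector is within $\varepsilon$ of $v^*(p)$ when $\delta$ is close enough to 1.*

Section 4 proves Theorem 1 and Section 5 proves Theorem 2. Two supporting results are proved in the appendices.

## 4 Securing the Stackelberg Payoffs

Fix an equilibrium, and let $N=1/(1-\delta)$ and $w_t=(1-\delta)\delta^t$. Terms $o(1)$ vanish as $\delta\to1$, uniformly over the equilibria, histories and stopping times under consideration. All histories are on the equilibrium path, and statements about them hold almost surely.

**Beliefs.** Let $\mu_h$ be the posterior at history $h$. Let $r$ be a set of types with $\mu_h(r)>0$, called the *reference*. I count time from $h$ and write $\mathbb P_r$ and $\mathbb E_r$ for the law of play conditional on $h$ and $r$. At the continuation history $h^t$:

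- $\mu_t$ is the posterior, and $\alpha_t$ is the average mixed action of the types in $r$;
- $\pi_t\in\Delta(\Theta\times A)$ is player 2's belief, and $\phi_t$ is its marginal on $\Theta$.

For every set of types $E$, the ratio $\mu_t(E)/\mu_t(r)$ is a nonnegative supermartingale under $\mathbb P_r$. I often use Ville's inequality: a nonnegative supermartingale $Y$ ever reaches $y$ with probability at most $Y_0/y$.

Let $\tilde\sigma_\omega$ be type $\omega$'s current mixed action if he is strategic, and his final action if he is committed. Define
$$e_t=\int\|\tilde\sigma_\omega-\alpha_t\|\,d\mu_t(\omega)+\frac2{t+1}.$$
Under a $\xi$-Stackelberg or rich prior, the dates of future revisions are independent of the history. Hence a commitment type's current and final actions differ with posterior probability at most $\sum_{s>t}\rho_s\le1/(t+1)$. It follows that $\|\pi_t-\phi_t\otimes\alpha_t\|\le e_t$.

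The following variant of the merging bound in Gossner (2011) is proved in Appendix A.

**Lemma 4.1.** *Suppose $\log(1/\mu_h(r))=o(N)$.*

(a) *For any prior, partition the types into a fixed number of cells $E$, with average mixed actions $\sigma_{E,t}$. Then $\mathbb E_r\sum_tw_t\sum_E\mu_t(E)\|\sigma_{E,t}-\alpha_t\|=o(1)$.*

(b) *Uniformly over $\xi$-Stackelberg and rich priors, $\mathbb E_r\sum_tw_te_t=o(1)$.*

**Values.** Let $V_i(h)$ be the supremum of type $i$'s continuation payoffs against player 2's strategy. It is defined even if $\mu_h(i)=0$. His *shortfall* and his *flow loss* are
$$G_i(h)=S_i-V_i(h),\qquad L_{i,t}=S_i-u_1(i,\alpha_t,b_t).$$
The Bellman inequality reads
$$G_i(h^t)\le\mathbb E\big[(1-\delta)(S_i-u_1(i,a_t,b_t))+\delta G_i(h^{t+1})\,\big|\,h^t,a_t\big].\tag{4.1}$$
It is an equality if $\mu_{t+1}(i)>0$, because $a_t$ is then optimal for type $i$.

By a *stopping time* I mean a random period $\tau\le\infty$ such that $\{\tau=t\}$ is determined by $(h^t,a_t)$. Note that $(h^t,a_t)$ determines $\mu_{t+1}$. Optional stopping gives
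$$G_i(h)\le\mathbb E_r\Big[\sum_{t\le\tau}w_tL_{i,t}+\delta^\tau G_i(h^\tau)\Big]+O(1-\delta),\tag{4.2}$$
with equality if $\mu_t(i)>0$ for all $t\le\tau$. The error comes from including period $\tau$ in the sum. Once it is included, $a_t$ can be replaced by $\alpha_t$, since $h^t$ determines whether $t\le\tau$.

**Moduli.** A *modulus* is a continuous, concave, nondecreasing function $\psi$ on $\mathbb R_+$ with $\psi(0)=0$. Suppose $f,g\ge0$ are continuous on a compact set and $f=0$ wherever $g=0$. Then $f\le\psi(g)$ for some modulus. Indeed, for every $\varepsilon>0$ there is $K_\varepsilon$ with $f\le\varepsilon+K_\varepsilon g$, and one takes the infimum over $\varepsilon$.

For bounded nonnegative quantities, I write
$$Y\preceq Y'\quad\text{if}\quad Y\le\psi(\xi+Y')+o(1)$$
for a modulus $\psi$ that depends only on the stage game. This relation is transitive and is preserved by addition. By Jensen's inequality, it is also preserved by discounted expectations.

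Steps 1 to 4 prove statement 1, so they assume (IC) and a $\xi$-Stackelberg prior.

**Step 1: Inequalities in the stage game.** Let $b$ be a best reply to a belief $\pi$ with marginal $\phi$, and let $\alpha\in\Delta(A)$. Put
$$e=\|\pi-\phi\otimes\alpha\|,\qquad L_i=S_i-u_1(i,\alpha,b),\qquad Q=\max_iL_i^-.$$
Thus $Q$ is the largest gain of any type over his Stackelberg payoff. Write $\phi(>l)$ for the probability of states above $l$. There is a modulus $\psi$ such that, for all $j$ and $l$,
$$L_l^-\le\psi\big(e+\phi(>l)Q\big),\tag{4.3}$$
$$Q\le\psi\big(e+\phi(>l)Q+L_l^+\big),\tag{4.4}$$
$$Q\le\psi\big(e+\phi(>l)Q+\|\alpha-\alpha^*_l\|\big),\tag{4.5}$$
$$L_l^+\le\psi\big(\|\alpha-\alpha^*_l\|+L_j^+\big).\tag{4.6}$$

The triples $(\pi,\alpha,b)$ form a compact set, so it suffices to check the case in which the argument of $\psi$ is zero. In the first three inequalities, either $Q=0$ and there is nothing to prove, or $\phi(>l)=0$ and $b\le\overline b(l,\alpha)$ by (2.1). In the latter case:

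- $L_l\ge0$, which gives (4.3).
- If also $L_l\le0$, then $(\alpha,b)=(\alpha^*_l,b^*_l)$, and (IC) gives (4.4).
- If $\alpha=\alpha_l^*$, then $b\le b^*_l$, and (IC) gives (4.5).

For (4.6), suppose $\alpha=\alpha^*_l$ and $L_j\le0$. Then (IC) and strict monotonicity imply $b\ge b^*_l$, so $L_l\le0$.

**Step 2: A reward requires a higher type's shortfall.** Let $z=e^{-\sqrt N}$, and let $n,q$ be positive integers. Two applications of Ville's inequality give the following fact.

> **(V)** If $\mu_h(r)\ge z^n$, then with $\mathbb P_r$-probability $1-o(1)$, $\mu_t(r)\ge z^{n+1}$ for all $t$, and a given set of types whose posterior is ever below $z^{q+n+2}$ stays below $z^q$ thereafter.

Define
$$H_k^n(h)=\mathbf 1\{\mu_h(X)\ge z^n\}+\sum_{l>k}G_l^+(h)\,\mathbf 1\{\mu_h(l)\ge z^n\},\qquad \Phi_{k,t}=\mu_t(X)+\phi_t(>k)Q_t .$$
Apart from its first term, $H_k^n$ adds up the shortfalls of those types above $k$ who are not yet negligible. It is nondecreasing in $n$.

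**Lemma 4.2.** *For every $k$ and $n$, there is $n'\ge n$ such that:*

(a) *If $\mu_h(r)\ge z^n$, then for every stopping time $\tau$,*
$$\mathbb E_r\Big[\sum_{t\ge0}w_t\Phi_{k,t}+\delta^\tau H^n_k(h^\tau)\Big]\preceq H_k^{n'}(h).$$

(b) *If $\mu_h(k)\ge z^n$, then $G_k^-(h)\preceq H_k^{n'}(h)$.*

*Proof.* For each $k$, (a) implies (b). To see this, take strategic type $k$ as the reference. Then $G_k(h)=\mathbb E_k\sum_tw_tL_{k,t}$, and (4.3) and Lemma 4.1 give $G_k^-(h)\preceq\mathbb E_k\sum_tw_t\Phi_{k,t}$.

I prove (a) by downward induction on $k$. For $k=m$ it follows from (V), with $n'=2n+2$.

Suppose that the lemma holds for $l=k+1$ and every $n$. Let $\tau_l$ be the last period through which $\mu_t(l)$ has remained at least $z^{2n+2}$, with $\tau_l=-1$ if it starts lower. By (V), with probability $1-o(1)$,
$$\mu_t(l)<z^n\quad\text{for all }t>\tau_l.\tag{4.7}$$
If $\tau_l\ge0$, then (4.2) is an equality for type $l$ at every stopping time $\sigma\le\tau_l$. Therefore
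$$\mathbb E_r\Big[\sum_{t\le\sigma}w_tL_{l,t}^++\delta^\sigma G_l^+(h^\sigma)\Big]=G_l(h)+\mathbb E_r\Big[\sum_{t\le\sigma}w_tL_{l,t}^-+\delta^\sigma G_l^-(h^\sigma)\Big]+o(1).$$
I bound the three terms on the right, taking $n'$ large.

- $G_l(h)\le H_k^{n'}(h)$, because $\mu_h(l)\ge z^{2n+2}$.
- $\mathbb E_r\sum_tw_tL^-_{l,t}\preceq H_l^{n'}(h)$, by (4.3) and part (a) for $l$.
- Part (b) for $l$ applies at $h^\sigma$, so $G_l^-(h^\sigma)\preceq H_l^{q}(h^\sigma)$ for some $q\ge n$. Part (a) for $l$, with exponent $q$, then gives $\mathbb E_r\delta^\sigma G_l^-(h^\sigma)\preceq H_l^{n'}(h)$.

Hence
$$\mathbb E_r\Big[\sum_{t\le\sigma}w_tL_{l,t}^++\delta^\sigma G_l^+(h^\sigma)\Big]\preceq H_k^{n'}(h).\tag{4.8}$$

Now $H_k^n=H_l^n+G_l^+\mathbf 1\{\mu(l)\ge z^n\}$. The induction hypothesis bounds the discounted expectation of the first term at $h^\tau$. The second is bounded by (4.7), together with (4.8) at $\sigma=\min\{\tau,\tau_l\}$ when $\tau_l\ge0$.

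Next, $\Phi_{k,t}=\Phi_{l,t}+\phi_t(l)Q_t$. We have $\phi_t(l)\le\mu_t(X)+\nu_t+\mu_t(l)$, where $\nu_t$ is the posterior of descending types with final level $l$. The three resulting terms are bounded as follows.

- $\mu_t(X)Q_t$ is at most a constant times $\Phi_{l,t}$.
- Since $\nu_t\|\alpha_t-\hat\alpha_l\|\le e_t$, (4.5) and concavity give $\nu_tQ_t\le\psi(2e_t+\Phi_{l,t}+\xi)$.
- For $t\le\tau_l$, (4.4) gives $\mu_t(l)Q_t\le\psi(e_t+\Phi_{l,t}+L^+_{l,t})$. Later periods contribute $o(1)$, by (4.7).

Taking discounted expectations and using Lemma 4.1, the induction hypothesis and (4.8) at $\sigma=\tau_l$ completes the proof. ∎

**Step 3: Imitation is never compensated.** At a given history, let $C_k$ be the set of descending types whose level is $k$ in the current period and in all later ones. Since $\prod_{t\ge1}(1-\rho_t)=1/2$, a history of length $|h|$ satisfies
$$\mu_h(C_i)\ge\frac{\rho_{|h|}}{2m}\,\mu_h(C_k)\qquad\text{for }i<k.\tag{4.9}$$

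**Lemma 4.3.** *For all $j\le k$ and $n$, there is $n'$ with the following property. If $|h|\le N^n$, $\mu_h(C_k)\ge z^n$, and $\mu_h(i)<z^{n'}$ for every $i<j$, then*
$$\sum_{i=j}^kG_i^+(h)\preceq H_k^{n'}(h).$$

*Proof.* I use induction on $k-j$. Take the reference $r=C_k$, so that $\alpha_t=\hat\alpha_k$.

Suppose $j=k$. By (V), strategic types below $k$ keep posterior $o(1)$ with probability $1-o(1)$. There are finitely many final actions, so commitment types whose final action is not $\hat\alpha_k$ have posterior $O(e_t)$. All other commitment types have state $k$. Lemma 4.1 therefore gives
$$\mathbb E_r\sum_tw_t\big(e_t+\phi_t(\theta<k)\big)=o(1).$$
By (2.1), (3.1) and upper hemicontinuity of best replies, $G_k(h)\le\mathbb E_r\sum_tw_tL_{k,t}\le\xi+o(1)$.

Now let $j<k$. Call a quantity *small* if it is $\preceq H_k^{n'}(h)$ for $n'$ large. By (4.9), $\mu_h(C_i)\ge z^{n+1}$ for all $i<k$ when $\delta$ is close to 1. The case $(j,j)$ then shows that $G_j^+(h)$ is small. The case $(j,k-1)$ gives
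$$\sum_{i=j}^{k-1}G_i^+(h)\preceq G_k^+(h)+H_k^{n'}(h).$$
So it suffices to show that $G_k^+(h)$ is small.

Let $n_1$ be the exponent supplied by the case $(j+1,k)$ for $n+2$. Let $T$ be the first period with $\mu_T(j)<z^{n_1}$. By (V), the hypotheses of that case hold at $h^T$, except on an event of probability $o(1)$ and on the event $T>N^2$, where $\delta^T=o(1)$. That case and Lemma 4.2(a) imply that
$$\mathbb E_r\Big[\delta^T\sum_{i=j+1}^kG_i^+(h^T)\Big]\quad\text{is small.}\tag{4.10}$$
If $T=0$, we are done. Otherwise let $\tau=T-1$, which is a stopping time. By (4.1), statement (4.10) also holds with $\tau$ in place of $T$.

At $h^\tau$, type $j$ still has posterior at least $z^{n_1}$. Lemma 4.2(b) gives, for some $n_2$,
$$G_j^-(h^\tau)\preceq\sum_{i=j+1}^kG_i^+(h^\tau)+H_k^{n_2}(h^\tau).$$
Hence $\mathbb E_r\delta^\tau G_j^-(h^\tau)$ is small: type $j$ receives almost no reward when he drops out.

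For type $j$, (4.2) is an equality up to $\tau$. Consequently,
$$\mathbb E_r\sum_{t\le\tau}w_tL_{j,t}^+\le G_j^+(h)+\mathbb E_r\sum_tw_tQ_t+\mathbb E_r\delta^\tau G_j^-(h^\tau)+o(1).$$
The middle term is small by (4.5) with $l=k$ and Lemma 4.2(a). So the left side is small, and by (4.6) so is $\mathbb E_r\sum_{t\le\tau}w_tL^+_{k,t}$. Inequality (4.2) for type $k$, together with (4.10) at $\tau$, now shows that $G_k^+(h)$ is small. ∎

**Step 4: Proof of statement 1.** Take the reference $C_m$ at the initial history, and let $t_0=\lceil N^{3/4}\rceil$. Each $\omega\in X$ plays a fixed action different from $\hat\alpha_m$. The expected square root of its likelihood ratio against the reference therefore decays geometrically.

Thus, for any fixed $n'$, with probability $1-o(1)$ we have $\mu_{t_0}(X)<z^{n'}$ and $\mu_{t_0}(C_m)\ge z$. On this event $H_m^{n'}(h^{t_0})=0$. Lemma 4.3 with $(j,k)=(1,m)$ gives $G_i(h^{t_0})\le\psi(\xi)+o(1)$ for every $i$. Since $\delta^{t_0}\to1$, (4.2) carries this bound back to period 0.

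If $X$ is empty, Lemma 4.2(b) in period 0 then gives $G_i^-\preceq0$. The moduli depend only on the stage game, so statement 1 follows. ∎

**Step 5: Proof of statement 2.** Let $\eta=u_1(i,\alpha_l^*,b_l^*)-S_i>0$. In the notation of Step 1, put $y_\theta=e+\phi(>\theta)$. The same compactness argument, now without (IC), gives
$$L_\theta^-\le\psi(y_\theta),\qquad (L_i+\eta)^+\le\psi(y_l+L_l^+).$$

Take strategic type $\theta$ as the reference in period 0. By the supermartingale property, the expected posterior of commitment types and higher strategic types is at most $\zeta$ in every period. Apply Lemma 4.1(a) with one cell for each strategic type and one for $\mathcal C$. It yields $\mathbb E_\theta\sum_tw_ty_{\theta,t}\le3\zeta+o(1)$.

It follows that $G_i\ge-\psi(3\zeta)-o(1)$ and $\mathbb E_l\sum_tw_tL^+_{l,t}\le G_l^++\psi(3\zeta)+o(1)$. Since type $i$ can imitate type $l$,
$$-\psi(3\zeta)-o(1)\le G_i\le\mathbb E_l\sum_tw_tL_{i,t}\le-\eta+\psi\big(3\zeta+\psi(3\zeta)+G_l^+\big)+o(1).$$
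For small $\zeta$, this forces $G_l$ to exceed a positive constant when $\delta$ is close to 1. ∎

## 5 Selecting a Unique Equilibrium Payoff

When (IC) fails, the low type can be rewarded by pooling at actions that the high type also likes, so the previous argument does not apply. Instead, I follow both types' continuation values along a deviation that imitates commitment types with several revisions. If these values start below the separating frontier, they can be steered into a region where this is impossible.

**Step 1: The separating frontier.** I record a payoff vector as $(x,d)=(V_1,V_2-V_1)$. Let $\bar d=D(\bar a)$. For $d\le\bar d$ and $s\ge1$, define
$$F_p(d)=\max\big\{\mathbb E[U(\alpha,p)+D(\alpha)]-d:\ \mathbb ED(\alpha)\ge d\big\},\qquad f_p(s)=\max_\alpha\{U(\alpha,p)+sD(\alpha)\}.$$
The function $F_p$ is continuous and concave, with slopes at most $-1$. Both $F_p$ and $f_p$ increase in $p$ at a rate between $\gamma$ and $\Gamma$.

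Every feasible distribution satisfies $\mathbb E[U+D]+(s-1)d\le\mathbb E[U+sD]$, and $F_p(D(\alpha))\ge U(\alpha,p)$. Hence $f_p(s)=\max_d\{F_p(d)+sd\}$. The same inequalities show:

> **(S)** If $-s$ is a supergradient of $F_p$ at $d$, then $F_p(d)+sd=f_p(s)$, and some maximizer $\alpha$ in $f_p(s)$ has $D(\alpha)\ge d$.

Let $d^*$ be the largest $d\le\bar d$ with $F_1(d)\ge S_1$. Note that $F_1(\bar d)=U(\bar a,1)$. If $U(\bar a,1)>S_1$, then $d^*=\bar d$. Otherwise $F_1(d^*)=S_1$, and $v^R=S_1+d^*$. Indeed, the distribution attaining $F_1(d^*)$ is feasible for $v^R$, and any feasible distribution with a higher value would have $\mathbb ED>d^*$ and would improve on $F_1(d^*)$. In both cases $v^*(0)=(S_1,S_1+d^*)$.

Let $p_t$ be the posterior probability of state 2. Consider histories at which $\mu_h(2)$ is bounded away from zero. Type 2's strategy is optimal for him and available to type 1. Applying Lemma 4.1 to $sV_2-(s-1)V_1$ gives, for each $s\ge1$,
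$$V_1+s(V_2-V_1)\le f_1(s)-\gamma\,\mathbb E_2\sum_tw_t(1-p_t)+o(1).\tag{5.1}$$
By concave duality, every limit of such payoffs satisfies $d\le\bar d$ and $x\le F_1(d)$.

**Step 2: Reachable values.** Fix a sequence of rich priors $\mu^n$, discount factors $\delta_n\to1$ with $(1-\delta_n)\log\mu^n(\mathcal C)\to0$, and equilibria whose payoffs converge. A failure of either statement of Theorem 2 would occur along such a sequence.

Every finite sequence of player 1's actions has positive probability, and player 2's best reply is unique. So I identify a history with player 1's past actions, and write $b(h)$ for her reply. Define *break-even values* by $\hat V_\theta(\varnothing)=V_\theta(\varnothing)$ and
$$\hat V_\theta(h)=(1-\delta)u_1(\theta,a,b(h))+\delta\hat V_\theta(h,a).\tag{5.2}$$
By (4.1), $\hat V_\theta(h)\ge V_\theta(h)$, with equality when $\mu_h(\theta)>0$. Let $y(h)=(\hat V_1(h),\hat V_2(h)-\hat V_1(h))$.

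Call a sequence of histories $h_n$ *credible* if
$$(1-\delta_n)\log\frac{|h_n|+1}{\mu_{h_n}(\mathcal C)}\to0.$$
Let $W$ be the set of limits of $y(h_n)$ along credible subsequences. It is closed by a diagonal argument, and it contains the limit equilibrium payoff. With $M=\max|u_1|$, every point of $W$ has $x\ge-M$ and $x+d\ge-M$.

Define the compact sets
$$Z_p=\operatorname{co}\{(U(\alpha,q),D(\alpha)):\alpha\in\Delta(A),\ q\le p\},$$
$$R=\{(x,d):|x|\le M,\ |x+d|\le M,\ x\le S_1,\ d\le\bar d,\ x\le F_1(d)\}.$$
The first contains the payoffs from pooling at beliefs no higher than $p$. The second contains the payoffs available once the low type is revealed. A belief $p$ is *admissible* for $\alpha$ at $(x,d)$ if
$$p=1,\qquad\text{or}\qquad x\le\max\{S_1,U(\alpha,p)\},\qquad\text{or}\qquad(x,d)\in\operatorname{co}(Z_p\cup R).\tag{5.3}$$

**Proposition 1.** *For every $\alpha$, every point of $W$ is the start of a locally Lipschitz path $(x(t),d(t))_{t\ge0}$ in $W$ such that, for almost every $t$,*
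$$\dot d=d-D(\alpha),\qquad\dot x\le x-U(\alpha,p(t)),$$
*where $p(t)$ is admissible for $\alpha$ at $(x(t),d(t))$.*

The proof is in Appendix B. I refer to following such a path as *playing* $\alpha$. Playing a maximizer of $U(\cdot,0)$ gives $\dot x\le x-S_1$. Since $x$ is bounded below,
$$x\ge S_1\quad\text{on }W.\tag{5.4}$$

**Step 3: No reachable value lies below the frontier.**

**Lemma 5.1.** *If $(x,d)\in W$ and $d<d^*$, then $x\ge F_1(d)$.*

*Proof.* Call $(x,d)\in W$ *deficient* if $d<d^*$ and $x<F_1(d)$. Fix $\underline d<-2M$, and let
$$d^\circ=\inf\{d\le d^*:F_1\text{ is affine on }[d,d^*]\}\ge-\infty .$$

*(i) No deficient point has $d\le\underline d$.* From such a point, play a maximizer of $U(\cdot,1)+D$. Then $d$ decreases, so $x\ge-M-d>M$ throughout. Only $p=1$ is admissible, so the derivative of $x+d$ is at most $x+d-S_2$. Since $x+d$ is bounded below, we must have $x+d\ge S_2=F_1(d)+d$.

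*(ii) If there is a deficient point, there is one with $d<d^\circ$.* Let $(x_0,d_0)$ be deficient with $d_0\ge d^\circ$, and let $-s$ be the slope of $F_1$ on $[d_0,d^*]$. Play the action $\alpha$ that (S) gives for $F_1$ at $d^*$. Since $D(\alpha)\ge d^*$, the coordinate $d$ decreases to $-\infty$. Also $U(\alpha,1)\le F_1(d^*)$.

The gap $g=f_1(s)-x-sd$ starts positive and satisfies $\dot g\ge g-\Gamma(1-p)$. Let $c=\frac12(F_1(d_0)-F_1(d^*))>0$. Whenever $0\le g\le c$,
$$x\ge F_1(d^*)+c\ge\max\{S_1,U(\alpha,p)\}+c.$$
By (5.3), either $p=1$, or $(x,d)$ is a convex combination of points of $Z_p$ and $R$ with weight at least $c/2M$ on $Z_p$. The gap is at least $\gamma(1-p)$ on $Z_p$ and nonnegative on $R$. In both cases, $g\ge\gamma(1-p)c/2M$.

Thus $\dot g\ge-Kg$ for a constant $K$ whenever $0\le g\le c$, and $g$ stays positive forever. If $d^\circ=-\infty$, this contradicts (i). Otherwise the path is deficient when $d=d^\circ$, and by continuity it is still deficient slightly later.

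*(iii) No deficient point has $d<d^\circ$.* Suppose $(x_0,d_0)$ is one. Let $f_R(s)=\max_R(x+sd)$.

If $-s$ is a supergradient of $F_1$ at some $d\le d_0$, then $f_R(s)<f_1(s)$. Otherwise the supporting line would meet $R$ at a point $(F_1(d'),d')$ with $F_1(d')\le S_1$. Then $d'\ge d^*$, and $F_1$ would be affine on $[d,d^*]$.

These values of $s$ form a compact interval, and $F_p\to F_1$ uniformly as $p\to1$. We can therefore choose $\underline p<1$ with $x_0\le F_{\underline p}(d_0)$ such that
$$F_p(d)>S_1\quad\text{and}\quad f_R(s)\le f_p(s)\tag{5.5}$$
for all $p\ge\underline p$, all $d\le d_0$, and all supergradients $-s$ of $F_p$ at $d$.

Let $P(x,d)$ be the least $p\in[\underline p,1]$ with $x\le F_p(d)$. Choose $\epsilon>0$ with $\epsilon(d_0-\underline d)<1-\underline p$. Let $(\hat x,\hat d)$ minimize $P+\epsilon d$ on the compact set
$$W\cap\{\underline d\le d\le d_0,\ x\le F_1(d)\},$$
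and put $\hat p=P(\hat x,\hat d)$. Comparison with $(x_0,d_0)$ gives $\hat p<1$. Hence $\hat d>\underline d$, by (i).

Let $-s$ be the left derivative of $F_{\hat p}$ at $\hat d$, and let $\alpha$ be the action given by (S). Now define $g=x+sd-f_{\hat p}(s)$, which is nonpositive at $(\hat x,\hat d)$. Fix a small $\kappa>0$.

Starting from $(\hat x,\hat d)$, play $\bar a$ for a short time $\sigma$. This lowers $d$ by at least $(\bar d-\hat d)\sigma$ and leaves $g\le K\sigma$. Then play $\alpha$ until $d=\hat d-\kappa$. Since $D(\alpha)\ge\hat d$ and $D(\alpha)-d$ grows like $e^t$, this takes a time $T$ with $e^T\le K/\sigma$. Here $K$ does not depend on $\sigma$.

During the second phase,
$$\dot g\le g-\big(U(\alpha,p)-U(\alpha,\hat p)\big).$$
Suppose $0<g\le\gamma(1-\hat p)$. Then $x>F_{\hat p}(d)>S_1$, and (5.3) leaves three cases.

- If $p=1$, then $\dot g\le0$.
- If $x\le U(\alpha,p)$, then $\dot x\le0$ and $\dot d<0$, so $\dot g\le0$.
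- If $(x,d)\in\operatorname{co}(Z_p\cup R)$, then (5.5) implies $f_p(s)\ge f_{\hat p}(s)+g$. Hence $p-\hat p\ge g/\Gamma$, and $\dot g\le(1-\gamma/\Gamma)g$.

For small $\sigma$, Gronwall's inequality therefore gives
$$g\le K\sigma\,(K/\sigma)^{1-\gamma/\Gamma}=O(\sigma^{\gamma/\Gamma})$$
throughout this phase. Let $\sigma\to0$. Since $W$ is closed, it contains a point $(x,\hat d-\kappa)$ with
$$x\le F_{\hat p}(\hat d)+s\kappa=F_{\hat p}(\hat d-\kappa)+o(\kappa).$$
At this point $P\le\hat p+o(\kappa)$, while $\epsilon d$ has fallen by $\epsilon\kappa$. For small $\kappa$, this contradicts minimality. ∎

**Step 4: Proof of Theorem 2.** Let $(x,d)$ be the limit equilibrium payoff. By (5.4), $x\ge S_1$. If $d\ge d^*$, then $x+d\ge S_1+d^*$. If $d<d^*$, Lemma 5.1 gives
$$x+d\ge F_1(d)+d\ge F_1(d^*)+d^*\ge S_1+d^*.$$
This proves statement 1.

For statement 2, let state 2 have prior probability $p\in(0,1)$ and let $\mu^n(\mathcal C)\to0$. Bayes' rule gives
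$$\mu(1)\,\mathbb E_1\mu_t(2)=\mu(2)\,\mathbb E_2(1-p_t),\qquad\mu(1)\,\mathbb E_1\mu_t(\mathcal C)\le\mu(\mathcal C).\tag{5.6}$$

Suppose $d<d^*$. Then $x\ge F_1(d)>S_1$. Applying (5.1) at a supergradient of $F_1$ at $d$ yields $\mathbb E_2\sum_tw_t(1-p_t)\to0$. By (5.6), $\mathbb E_1\sum_tw_tp_t\to0$. Lemma 4.1 then gives $x\le S_1$, a contradiction.

So $d\ge d^*$. Since $d\le\bar d$ and $S_1\le x\le F_1(d)$, we get $d=d^*$. If $U(\bar a,1)\le S_1$, then $F_1(d^*)=S_1$, so $x=S_1$ and the proof is complete.

Otherwise $d=\bar d$. Type 1 can imitate type 2, so $V_2-V_1\le\mathbb E_2\sum_tw_tD(\alpha_t)$. Since $\bar a$ is the unique maximizer of $D$,
$$\mathbb E_2\sum_tw_t\|\alpha_t-\bar a\|\to0.\tag{5.7}$$
It remains to show that $x=x_p$. I use the *typical paths* defined in Appendix B. They have probability tending to one, and along them a type's equilibrium payoff is approximately the discounted sum of his expected flow payoffs. Fix a small $\epsilon>0$.

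Under $\mathbb P_2$, Ville's inequality for $\mu_t(1)/\mu_t(2)$ shows that, with probability bounded away from zero, $p_t\ge p-\epsilon$ for all $t$. By (5.7), this event contains a typical path with $\sum_tw_t\|\alpha_t-\bar a\|\to0$. Evaluating type 2's payoff on it gives $x\ge U(\bar a,p-\epsilon)$.

Under $\mathbb P_1$, similarly, $p_t\le p+\epsilon$ for all $t$ with probability bounded away from zero. Let $\sigma_{2,t}$ be type 2's mixed action. Then
$$p_t\|\alpha_t-\bar a\|\le e_t+\mu_t(2)\|\sigma_{2,t}-\bar a\|+2\mu_t(\mathcal C).$$
The $\mathbb P_1$-expectation of the middle term is at most $\frac{\mu(2)}{\mu(1)}\mathbb E_2\|\sigma_{2,t}-\bar a\|$. By (5.6) and (5.7), the event thus contains a typical path with $\sum_tw_tp_t\|\alpha_t-\bar a\|\to0$. Outside a set of periods of vanishing weight, either $p_t$ is near zero or $\alpha_t$ is near $\bar a$. Hence $x\le\max\{S_1,U(\bar a,p+\epsilon)\}$.

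Letting $\epsilon\to0$ and using (5.4) gives $x=x_p$. ∎

## 6 Concluding Remarks

I discuss the commitment types and two questions that the theorems leave open.

**Stationary Commitment Types:** The exact revision rate is immaterial. The proofs work for any summable rate that is bounded below by a negative power of $t+1$ and is less than one after period 0. When $m=2$ and $X$ is empty, Theorem 1 needs no revisions at all. Lemma 4.3 can then be applied in period 0, and it uses only the stationary types $\hat\alpha_1$ and $\hat\alpha_2$. I have not determined whether revisions can be dispensed with when $m\ge3$.

**More States without Incentive Compatibility:** For $m\ge3$, Theorem 1 shows when the Stackelberg payoffs fail, but it does not identify what replaces them. The proof of Theorem 2 does not extend directly. An intermediate type can imitate a higher type just long enough to distinguish himself from a lower one, and static least-cost separation ignores this deviation.

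**Noisy Monitoring:** Both proofs use the fact that a type who survives an observed action found that action optimal. This is false when actions are observed with full-support noise. Theorem 2 also uses the absence of public lotteries, in (5.2). I make no claim about these settings.

## A Proof of Lemma 4.1

The proof uses square roots of likelihood ratios, as in Walker (2004). Suppose there are $J$ cells, and let
$$Y_t=\sum_E\sqrt{\mu_t(E)/\mu_t(r)}\ge1.$$
Given $h^t$, the term for cell $E$ is multiplied in $\mathbb P_r$-expectation by
$$\sum_a\sqrt{\sigma_{E,t}(a)\alpha_t(a)}\le1-\tfrac18\|\sigma_{E,t}-\alpha_t\|^2.$$
The share of this term in $Y_t$ is at least $\mu_t(E)/\sqrt J$. By Jensen's inequality,
$$\mathbb E_r[\log Y_{t+1}\mid h^t]\le\log Y_t-\frac1{8\sqrt J}\sum_E\mu_t(E)\|\sigma_{E,t}-\alpha_t\|^2.$$
Since $Y_0\le\sqrt{J/\mu_h(r)}$, summing over $t$ gives
$$\mathbb E_r\sum_t\sum_E\mu_t(E)\|\sigma_{E,t}-\alpha_t\|^2\le4\sqrt J\,\log\frac J{\mu_h(r)}.$$
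Part (a) follows from $w_t\le1/N$ and the Cauchy–Schwarz inequality.

For part (b), give each strategic type his own cell. Group the commitment types into finitely many cells, within which final actions differ by at most $\epsilon$. Current and final actions differ with posterior probability at most $1/(t+1)$, so
$$e_t\le\sum_E\mu_t(E)\|\sigma_{E,t}-\alpha_t\|+\epsilon+\frac4{t+1}.$$
Apply (a), and then let $\epsilon\to0$. ∎

## B Proof of Proposition 1

Suppose $\log(1/\mu_h(r))=o(N)$. Call a path from $h$ *typical* if $\sum_tw_te_t=o(1)$ and, uniformly in $T$,
$$y(h)=\sum_{t<T}w_t\big(U(\alpha_t,p_t),D(\alpha_t)\big)+\delta^Ty(h^T)+o(1).\tag{B.1}$$
The error terms can be chosen so that typical paths have $\mathbb P_r$-probability $1-o(1)$. Indeed, by (5.2), the identity is exact with realized payoffs. Replacing $a_t$ by $\alpha_t$ adds a martingale with variance $O(1-\delta)$, which is uniformly small by Doob's $L^2$ inequality. Replacing $u_1(1,\alpha_t,b_t)$ by $U(\alpha_t,p_t)$ costs $o(1)$, by Lemma 4.1 and continuity of the best reply.

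If $r$ is a strategic type, his break-even value equals his true value along the path and is bounded. We may then let $T\to\infty$ in the equation for his payoff.

### B.1 Admissible Beliefs

**Lemma B.1.** *Suppose that, along a subsequence, $y(h_n)\to(x,d)$, the posterior of state 2 at $h_n$ tends to $p$, and $\int_{\mathcal C}\|\tilde\sigma_\omega-\alpha\|\,d\mu_{h_n}\to0$. Then $p$ is admissible for $\alpha$ at $(x,d)$.*

*Proof.* Assume $p<1$, and fix $\epsilon\in(0,1-p)$. Take strategic type 1 as the reference; his posterior tends to $1-p$. I select a path with three properties.

1. We have $p_t\le p+\epsilon$ for all $t$. By Ville's inequality for $p_t/(1-p_t)$, this has probability at least some $\chi>0$ for large $n$.

2. Fix $0<\zeta<\min\{\epsilon,\chi/4\}$. Let $T_2$ and $T_{\mathcal C}$ be the first periods in which $\mu_t(2)/\mu_t(1)$ and $\mu_t(\mathcal C)/\mu_t(1)$, respectively, are below $\zeta^2$. Each ratio stays below $\zeta$ afterwards. This has probability at least $1-2\zeta$.

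3. The path is typical, and $\sum_tw_t\mu_t(\mathcal C)\|\alpha_t-\alpha\|=o(1)$.

The third property has probability $1-o(1)$, because
$$\mu_t(\mathcal C)\|\alpha_t-\alpha\|\le e_t+\frac1{\mu_t(1)}\int_{\mathcal C}\|\tilde\sigma_\omega-\alpha\|\,d\mu_t$$
and the last term is a nonnegative supermartingale that starts at $o(1)$.

So for large $n$, some path has all three properties. From period $\max\{T_2,T_{\mathcal C}\}$ onward we have $p_t\le2\epsilon$, and therefore $U(\alpha_t,p_t)\le S_1+2\Gamma\epsilon$. Along a subsequence, one of two cases holds.

*Case 1: $T_2\le T_{\mathcal C}$.* Before $T_{\mathcal C}$, the posterior $\mu_t(\mathcal C)$ is at least $\zeta^2(1-p-\epsilon)$. By property 3, $\sum_{t<T_{\mathcal C}}w_t\|\alpha_t-\alpha\|=o(1)$. Evaluating type 1's payoff with (B.1) gives
$$x\le\max\{U(\alpha,p+\epsilon),\ S_1+2\Gamma\epsilon\}.$$

*Case 2: $T_2>T_{\mathcal C}$.* Apply (B.1) at $T=T_2-1$. Through period $T$, both strategic types have posteriors bounded away from zero, so their break-even values are true values and are bounded by $M$. In particular, the last term of (B.1) vanishes if $T=\infty$.

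Pass to a subsequence with $\delta^T\to1-\lambda$ along which the terms of (B.1) converge. The sum tends to a point of $\lambda Z_{p+\epsilon}$. If $\lambda<1$, let $(x',d')$ be the limit of $y(h^T)$. By (5.1), $d'\le\bar d$ and $x'\le F_1(d')$. The bound on flow payoffs after $T$ gives $x'\le S_1+2\Gamma\epsilon$.

Finally, let $\epsilon\to0$ along a sequence on which the same case occurs. By compactness, Case 1 gives the second alternative in (5.3), and Case 2 gives the third. ∎

### B.2 Constructing the Path

Let $h_n$ be credible, with $y(h_n)$ converging to the given point of $W$. Let $r$ be the set of commitment types who revise in the current period to an action within $1/N$ of $\alpha$ and never revise again. For a constant $c>0$,
$$\mu_{h_n}(r)\ge c\,N^{-|A|}\rho_{|h_n|}\,\mu_{h_n}(\mathcal C).$$
Hence $\log(1/\mu_{h_n}(r))=o(N)$.

By Ville's inequality, with probability $1-o(1)$ the posterior of $r$ never falls below $\mu_{h_n}(r)/N$. Choose a typical path with this property. For real $t\ge0$, let $y_n(t)$, $p_n(t)$ and $e_n(t)$ be the values in its period $\lfloor tN\rfloor$. For each fixed $t$, the corresponding histories are credible.

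By (5.2), $\delta^Ty(h^T)$ changes by $O(1/N)$ in each period. The Arzelà–Ascoli theorem gives a subsequence on which $y_n$ converges locally uniformly to a locally Lipschitz path $(x(t),d(t))$ in $W$. Along a further subsequence, $e_n(t)\to0$ for almost every $t$. At each such $t$, Lemma B.1 shows that $p(t)=\liminf_np_n(t)$ is admissible.

For $t<t'$, (B.1) and Fatou's lemma give
$$e^{-t}d(t)-e^{-t'}d(t')=\int_t^{t'}e^{-v}D(\alpha)\,dv,\qquad e^{-t}x(t)-e^{-t'}x(t')\ge\int_t^{t'}e^{-v}U(\alpha,p(v))\,dv.$$
Differentiating proves the proposition. ∎

## References

- Azevedo, E. and D. Gottlieb (2017), "Perfect Competition in Markets with Adverse Selection," *Econometrica* 85.
- Cho, I.-K. and J. Sobel (1990), "Strategic Stability and Uniqueness in Signaling Games," *Journal of Economic Theory* 50.
- Deb, J. and Y. Ishii (2025), "Reputation Building under Uncertain Monitoring," *Theoretical Economics* 20.
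- Dubey, P. and J. Geanakoplos (2002), "Competitive Pooling: Rothschild–Stiglitz Reconsidered," *Quarterly Journal of Economics* 117.
- Fudenberg, D. and D. Levine (1989), "Reputation and Equilibrium Selection in Games with a Patient Player," *Econometrica* 57.
- Fudenberg, D. and D. Levine (1992), "Maintaining a Reputation when Strategies Are Imperfectly Observed," *Review of Economic Studies* 59.
- Gossner, O. (2011), "Simple Bounds on the Value of a Reputation," *Econometrica* 79.
- Kaya, A. (2009), "Repeated Signaling Games," *Games and Economic Behavior* 66.
- Luo, D. and A. Wolitzky (2025), "Marginal Reputation," *Econometrica* 93.
- Maskin, E. and J. Tirole (1992), "The Principal-Agent Relationship with an Informed Principal, II: Common Values," *Econometrica* 60.
- Myerson, R. (1983), "Mechanism Design by an Informed Principal," *Econometrica* 51.
- Nöldeke, G. and E. van Damme (1990), "Signalling in a Dynamic Labour Market," *Review of Economic Studies* 57.
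- Pei, H. (2020), "Reputation Effects under Interdependent Values," *Econometrica* 88.
- Pei, H. (2022), "Reputation for Playing Mixed Actions: A Characterization Theorem," *Journal of Economic Theory* 201.
- Riley, J. (1979), "Informational Equilibrium," *Econometrica* 47.
- Roddie, C. (2008), "Repeated Signalling and Reputation," working paper, Princeton University.
- Starkov, E. (2023), "Only Time Will Tell: Credible Dynamic Signaling," *Journal of Mathematical Economics* 109.
- von Stengel, B. and S. Zamir (2010), "Leadership Games with Convex Strategy Sets," *Games and Economic Behavior* 69.
- Walker, S. (2004), "New Approaches to Bayesian Consistency," *Annals of Statistics* 32.
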